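\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{es}[thm]{Example}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}

\title[Smooth foliations and the Gauss map]{Smooth foliations on homogeneous compact K\"ahler manifolds via the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

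\begin{abstract}
We give short proofs of the theorems of Lo Bianco and Pereira on smooth foliations of homogeneous compact K\"ahler manifolds. Their structure theorem is read off from one inclusion of vector bundles, supplied by the Gauss map of the foliation. Their classification of the foliations whose leaves are all analytically dense follows by adjoining to the foliation a group of translations which preserves it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Ghys \cite{Ghys} classified the smooth foliations of codimension one on homogeneous compact K\"ahler manifolds, and Brunella \cite{Brunella} treated the singular ones on tori. In arbitrary codimension, Lo Bianco and Pereira \cite{LBP} proved a structure theorem and derived two classification results from it.

This note reproves these three results in full. The arguments come from asking at which points a global vector field is tangent to the foliation. The following case of \cite[Example 1.1]{LBP} is worth keeping in mind.

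\begin{es}\label{E:basic}
Let $E$ be an elliptic curve and let $\F$ be the smooth foliation of $\mathbb P^1\times E$ generated by $z\de_z+\de_t$. The vector field $\de_t$ preserves $\F$. It is tangent to $\F$ exactly along $\{0,\infty\}\times E$, and these two curves are leaves.
\end{es}

\subsection{Rough structure}
The structure theorem reads as follows.

\begin{THM}[Lo Bianco--Pereira]\label{T:A}
For every smooth foliation $\F$ on a homogeneous compact K\"ahler manifold $X$, there are locally trivial fibrations
\[
X\xrightarrow{\ \psi\ }X'\xrightarrow{\ \pi\ }Y
\]
between homogeneous compact K\"ahler manifolds, the first with rational homogeneous fibers and the second with compact complex tori as fibers, and a smooth foliation $\F'$ on $X'$, with the following properties:
\begin{enumerate}
\item $\F=\psi^*\F'$;
\item the sheaf $\pi_*T\F'$ is locally free, and its rank is $\dim\F'$;
\item the line bundle $\det\pi_*N\F'$ is ample;
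\item $\dim Y\le\codim\F$.
\end{enumerate}
\end{THM}

The proof in \cite{LBP} factors the morphism defined by $|\det N\F|$. By construction only the determinant of $N\F$ descends to $Y$, and information on the bundles themselves has to be recovered afterwards. This is done by contracting a twisted form to show that $N^*\F$ is globally generated near the fibers \cite[Lemma 3.4]{LBP}, and then by a separate argument for each of (1), (2) and (3).

We factor instead the \emph{Gauss map}, which sends $x\in X$ to the space of global vector fields tangent to $\F$ at $x$. These spaces then form a vector bundle $\cW$ on $Y$. It contains the bundle $\cI$ of isotropy algebras of $X'$, because a vector field is tangent to $\F$ wherever it vanishes. The formulas
\[
T\F'=\pi^*(\cW/\cI),\qquad N\F'=\pi^*(\fg_Y/\cW),
\]
where $\fg_Y$ is a trivial bundle, define $\F'$ and give (1), (2) and (3) together. See Section \ref{S:rough}.

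\subsection{Smooth foliations on rational homogeneous manifolds}
When $X$ has no torus factor, $\F$ is the fibration $\psi$.

\begin{COR}[Lo Bianco--Pereira]\label{C:B}
On a rational homogeneous manifold, the leaves of any smooth foliation are the fibers of a locally trivial fibration.
\end{COR}

Druel \cite{Druel} has since shown that smooth foliations on weak Fano manifolds are given by smooth morphisms. We do not use this result.

\subsection{Minimal smooth foliations}
The largest saving is in the proof of the next theorem. A leaf is \emph{analytically dense} if no proper closed analytic subset of $X$ contains it.

\begin{THM}[Lo Bianco--Pereira]\label{T:C}
Suppose that all the leaves of a smooth foliation $\F$ on a homogeneous compact K\"ahler manifold are analytically dense. Then $\F$ is the pull-back of a linear foliation on a compact complex torus under a locally trivial fibration with rational homogeneous fibers.
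\end{THM}

In \cite[Section 4]{LBP} the foliation is pushed down to an involutive subsheaf of $TY$. Two singular loci are shown to be invariant, by means of Fitting ideals and the Schouten bracket, and a meromorphic map from $Y$ to a Grassmannian is shown to be a first integral. All these steps are replaced here by the remark illustrated in Example \ref{E:basic}: a vector field which preserves $\F$ is tangent to it along a union of leaves. The proof, in Section \ref{S:dense}, involves only vector bundles.

\subsection{Attributions}
The three statements, the construction of $Y$ by factoring a morphism, and the use of the theorems of Borel--Remmert and Bott come from \cite{LBP}, which builds on \cite{Ghys,Brunella}. Our fibration $X\to Y$ coincides with their normal reduction, and Lemma \ref{L:bott} isolates their way of applying Bott's theorem. The first half of the proof of Lemma \ref{L:factor} is the classical rigidity argument of Blanchard \cite{Blanchard}; compare \cite[Corollary 2.2]{Ghys}. Lemma \ref{L:tang} is also classical, and so are Gauss maps. In codimension one ours is the morphism given by a subsystem of $|N\F|$, and on tori the spaces $W_x$ below appear, for another purpose, in \cite[Section 2]{BD}. The contribution of this note is the derivation of Theorem \ref{T:A} from the inclusion $\cI\subset\cW$, and of Theorem \ref{T:C} from tangency loci. Numbered references to \cite{LBP} follow its arXiv version.

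\section{Foliations}

\subsection{Foliations as subbundles of the tangent bundle}
Manifolds are connected, and maps, bundles and vector fields are holomorphic. We identify a vector bundle with its sheaf of sections. A \emph{smooth foliation} $\F$ on $X$ is a subbundle $T\F\subset TX$ closed under the Lie bracket. Its normal bundle is $N\F=TX/T\F$, and $\dim\F$ and $\codim\F$ are the ranks of $T\F$ and $N\F$. The pull-back of a smooth foliation $\F'$ by a submersion $\psi$ has tangent bundle $(d\psi)^{-1}(T\F')$. A foliation on a torus is \emph{linear} if its tangent bundle is spanned by constant vector fields.

\subsection{Bott's vanishing Theorem}
We need the following case of Bott's theorem; see \cite[Proposition 3.27]{BB}.

\begin{thm}[Bott]
If $\F$ is a smooth foliation of codimension $q$ on a complex manifold $X$, then $c_1(N\F)^{q+1}=0$ in $H^{2q+2}(X,\mathbb C)$.
\end{thm}

\begin{lemma}\label{L:bott}
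Let $\F$ be a smooth foliation on a compact K\"ahler manifold $X$. Suppose that $\det N\F\cong\rho^*\cL$, where $\rho\colon X\to Y$ is a surjective submersion and $\cL$ is ample. Then $\dim Y\le\codim\F$. If in addition $\ker d\rho\subset T\F$, then $T\F=\ker d\rho$.
\end{lemma}

\begin{proof}
Put $n=\dim X$ and $m=\dim Y$. Take K\"ahler forms $\kappa$ on $X$ and $\eta\in c_1(\cL)$ on $Y$. Then $\rho^*\eta^m\wedge\kappa^{n-m}$ is a volume form, so $c_1(N\F)^m\neq0$, and Bott's theorem gives $m\le\codim\F$. Equivalently, the rank of $T\F$ is at most that of $\ker d\rho$, whence the second assertion.
\end{proof}

\section{Rough structure of smooth foliations}\label{S:rough}

\subsection{Morphisms from homogeneous manifolds}
A \emph{rational homogeneous manifold} is a quotient $S/P$ of a connected complex semisimple group by a parabolic subgroup. We use two textbook facts, for which see \cite[\S11 and \S14]{Borel}.
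\begin{itemize}
\item[(a)] A closed complex subgroup $Q\subset S$ containing $P$ is parabolic. It is its own normalizer in $S$, and both $S/Q$ and $Q/P$ are rational homogeneous.
\item[(b)] Every vector field on a rational homogeneous manifold has a zero. Indeed, the Euler characteristic is the number of Bruhat cells, which is positive.
\end{itemize}

\begin{thm}[Borel--Remmert \cite{BR}]
Every homogeneous compact K\"ahler manifold is the product of a rational homogeneous manifold and a compact complex torus.
\end{thm}

We accordingly write $X=S/P\times A$, with $A$ a torus. Either factor may be a point. The connected group $G=S\times A$ acts transitively on $X$, and $P$ is the stabilizer of the point $o=(P,0)$.

\begin{lemma}\label{L:factor}
For every map $f$ from $X$ to a complex manifold, there are a parabolic subgroup $Q\supset P$ of $S$ and a subtorus $K\subset A$ such that $f$ is the composition of the projection $X\to S/Q\times A/K$ and a map with finite fibers.
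\end{lemma}

\begin{proof}
Let $Z$ be a connected component of a fiber of $f$. For $g\in G$ near the identity, $f(gZ)$ lies in a coordinate ball, so the maximum principle gives $f(gz)=f(gz')$ for all $z,z'\in Z$. By analytic continuation this holds for every $g\in G$. Hence $G$ permutes the connected components of the fibers of $f$.

Now let $Z$ be the component through $o$. Its stabilizer $H=\{g\in G: g\cdot o\in Z\}$ is a closed complex subgroup containing $P$, and the components $gZ$ are the fibers of $G/P\to G/H$. Thus $f$ descends to $G/H$. The induced map has finite fibers, since a compact analytic set has finitely many components.

The group $Q=H\cap S$ is normal in $H$. So if $(s,a)\in H$ then $s$ normalizes $Q$, and $s\in Q$ by (a). Therefore $H=Q\times K$ with $K=H\cap A$. Finally, $K$ is connected because $Z=Q/P\times K$ is.
\end{proof}

\subsection{The Gauss map}
Let $\fg=\Lie G$. Each $v\in\fg$ induces a vector field, still denoted by $v$, on every homogeneous space of $G$, and these vector fields span all the tangent spaces. Given a smooth foliation $\F$ of codimension $q$ on $X$, put
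\[
W_x=\{v\in\fg : v(x)\in T_x\F\}.
\]
These are the fibers of the kernel of the surjection $\fg\otimes\cO_X\to N\F$. They therefore define a holomorphic map
\[
\gamma\colon X\longrightarrow\Gr,\qquad x\longmapsto W_x,
\]
to the Grassmannian of subspaces of codimension $q$ in $\fg$. This is the \textbf{Gauss map} of $\F$.

\subsection{Proof of Theorem \ref{T:A}}\label{SS:proofA}
Lemma \ref{L:factor} factors $\gamma$ as
\[
X=S/P\times A\xrightarrow{\ \psi\ }X'=S/Q\times A\xrightarrow{\ \pi\ }Y=S/Q\times A/K\xrightarrow{\ \bar\gamma\ }\Gr
\]
with $\bar\gamma$ finite. The projections $\psi$ and $\pi$ are locally trivial, with fibers $Q/P$ and $K$. Put $\rho=\pi\circ\psi$.

Define two subbundles of the trivial bundle $\fg_Y=\fg\otimes\cO_Y$ by their fibers at $y=(sQ,a+K)$:
\[
\cW_y=\bar\gamma(y),\qquad \cI_y=\Lie(sQs^{-1}).
\]
Thus $\cW_y=W_x$ for every $x\in\rho^{-1}(y)$, and $\cI_y=\{v\in\fg: v(x')=0\}$ for every $x'\in\pi^{-1}(y)$. In particular, evaluation of vector fields identifies $\pi^*(\fg_Y/\cI)$ with $TX'$.

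We claim that $\cI\subset\cW$. Let $v\in\cI_y$ and $x'\in\pi^{-1}(y)$. Since $v(x')=0$, the vector field $v$ on $X$ is tangent to $\psi^{-1}(x')\cong Q/P$. By (b) it vanishes at some point $x$ of this fiber, and so $v\in W_x=\cW_y$.

We may therefore define a subbundle of $TX'$, and the corresponding quotient, by
\begin{equation}\label{E:bundles}
T\F'=\pi^*(\cW/\cI),\qquad N\F'=\pi^*(\fg_Y/\cW).
\end{equation}
For $x\in X$ and $v\in\fg$ we have
\[
v(x)\in T_x\F\iff v\in\cW_{\rho(x)}\iff d\psi(v(x))=v(\psi(x))\in T_{\psi(x)}\F',
\]
that is, $T\F=(d\psi)^{-1}(T\F')$. Local sections of $T\F'$ thus lift locally to sections of $T\F$, and the bracket of two lifts is a lift of the bracket. Hence $\F'$ is a smooth foliation and (1) holds.

The fibers of $\pi$ are compact and connected, so \eqref{E:bundles} gives $\pi_*T\F'=\cW/\cI$ and $\pi_*N\F'=\fg_Y/\cW$. The first equality proves (2). The second proves (3), because $\cL=\det(\fg_Y/\cW)$ is the pull-back of the ample Pl\"ucker line bundle by the finite map $\bar\gamma$. Finally $\det N\F\cong\rho^*\cL$, and Lemma \ref{L:bott} gives (4).
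\qed

\subsection{Proof of Corollary \ref{C:B}}
Here $A$ is a point, so $\rho=\psi$ and $\ker d\rho\subset T\F$. By Lemma \ref{L:bott}, $T\F=\ker d\psi$.
\qed

\section{Foliations with all leaves analytically dense}\label{S:dense}

\subsection{Tangency locus of a symmetry}

\begin{lemma}\label{L:tang}
If the flow of a vector field $v$ preserves a smooth foliation $\F$, then the closed analytic set $\{x: v(x)\in T_x\F\}$ is a union of leaves.
\end{lemma}

\begin{proof}
On a polydisc with coordinates $(z,w)$ in which $T\F$ is spanned by the $\de_{z_i}$, write $v=\sum a_i\de_{z_i}+\sum b_j\de_{w_j}$. Since $[\de_{z_i},v]$ is tangent to $\F$, the $b_j$ depend only on $w$. The set in question is their common zero locus.
\end{proof}

\subsection{Proof of Theorem \ref{T:C}}
Keep the notation of \S\ref{SS:proofA} and put $\fk=\Lie K$. Translation by an element of $K$ preserves each vector field $v\in\fg$, because $K$ is central in $G$, and it leaves $\gamma$ unchanged. Since $T_x\F=\{v(x):v\in W_x\}$, it preserves $\F$.

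As all leaves are analytically dense, Lemma \ref{L:tang} shows that each $v\in\fk$ is tangent to $\F$ either everywhere or nowhere. Write $\fk=\fk_0\oplus\fk_1$, where $\fk_0$ is the subspace of those tangent everywhere. The non-zero elements of $\fk_1$ are nowhere tangent to $\F$, so
\[
T\cH=T\F\oplus(\fk_1\otimes\cO_X)
\]
is a subbundle of $TX$. It is closed under brackets, because the elements of $\fk_1$ commute and preserve $\F$. The normal bundle of the smooth foliation $\cH$ is the quotient of $N\F$ by a trivial subbundle, so
\[
\det N\cH\cong\det N\F\cong\rho^*\cL .
\]
Moreover $T\cH$ contains $\ker d\rho=\ker d\psi\oplus(\fk\otimes\cO_X)$. Lemma \ref{L:bott}, applied to $\cH$, gives $T\cH=\ker d\rho$.

Every leaf of $\F$ therefore lies in a fiber of $\rho$, and density forces $Y$ to be a point. Then $Q=S$, and $\psi$ is the projection $S/P\times A\to A$. By \eqref{E:bundles}, $\F'$ is the linear foliation on $A$ defined by the vector subspace $\cW/\cI$ of $\fg/\Lie S=\Lie A$. Since $\F=\psi^*\F'$, the theorem follows.
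\qed

\section{Further examples}

\subsection{One dense leaf is not enough}
In Example \ref{E:basic}, the vector field $(a+bz+cz^2)\de_z+d\,\de_t$ is tangent to $\F$ at $(z,t)$ if and only if $a+(b-d)z+cz^2=0$. The Gauss map is thus the projection to $Y=\mathbb P^1$ followed by an embedding as a conic, and $K=E$. A leaf through a point $(z_0,t_0)$ with $z_0\neq0,\infty$ is parametrized by $s\mapsto(z_0e^s,t_0+s)$. It accumulates on the whole of $\{0\}\times E$, so it is analytically dense. Yet $\F$ is not a pull-back from a torus. In Theorem \ref{T:C}, density must therefore be required of every leaf.

\subsection{Non-integrable distributions}
In \S\ref{SS:proofA}, the integrability of $T\F$ served only to prove that of $T\F'$ and to obtain (4). Assertions (1), (2) and (3) of Theorem \ref{T:A} therefore hold for every subbundle of $TX$, with $T\F'$ a subbundle of $TX'$. Assertion (4) does not. The contact distribution on $\mathbb P^3$ has corank one and normal bundle $\cO_{\mathbb P^3}(2)$, so in this case $Y=\mathbb P^3$.

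\end{document}
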